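\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\range}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Detecting stochastic inclusions of low or indefinite contrast\\
in electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an inclusion with random conductivity $\sigma$ from the mean Neumann-to-Dirichlet map. For a regular interface, the optimal contrast condition is shown to be that $\kappa=\E((\sigma-1)/(\sigma+1))$ does not vanish on the interface. The sign of $\kappa$ may differ between the components of the inclusion. For such indefinite inclusions we justify the unmodified Factorization Method in the plane and, for smooth data and all contrasts outside a set of Hausdorff dimension zero, in every dimension. This appears to be new even for deterministic conductivities. The Monotonicity Method only needs $\kappa\ne0$ on a dense part of the interface, whereas an inclusion with $\kappa\equiv0$ can be completely invisible.
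\end{abstract}

\section{Introduction}

In \emph{electrical impedance tomography} (EIT) one probes the conductivity of a body by applying currents and recording voltages on its surface; see \cite{Borcea} for a survey. We consider a body of unit conductivity that contains a deterministic set $A$ in which the conductivity is a random field $\sigma_A$. Barth, Harrach, Hyv\"onen and Mustonen \cite{BHHM} proved that the Factorization Method and the Monotonicity Method recover $A$ from the mean Neumann-to-Dirichlet map if, for some $\alpha>0$, one of the conditions
\begin{equation}\label{old}
\text{(a)}\quad \E(\sigma_A^{-1})^{-1}\ge1+\alpha,
\qquad\qquad
\text{(b)}\quad \E(\sigma_A)\le1-\alpha
\end{equation}
holds almost everywhere in $A$. This excludes \emph{low contrasts}, where the background value lies between the harmonic and the arithmetic mean of $\sigma_A$. It also excludes \emph{indefinite} inclusions, which have parts of both types.

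This work treats both situations. The decisive quantity turns out to be the mean reflection coefficient
\[
\kappa(x)=\E\Big(\frac{\sigma_A(x)-1}{\sigma_A(x)+1}\Big),\qquad x\in\partial A .
\]
For instance, if $\log\sigma_A(x)$ is Gaussian with mean $m$ and variance $v$, then \eqref{old} requires $|m|>v/2$, while $\kappa(x)\neq0$ just means $m\ne0$.

Suppose that $\partial A$ is $C^1$ and that $\sigma_A$ has boundary values. We show that the range identity behind the Factorization Method fails if $\kappa$ has a zero. Conversely, it holds if $\kappa$ has one strict sign. In a simply connected planar body it is enough that $\kappa$ has no zeros. Here one must exclude isolated values of a factor $s$ multiplying $\sigma_A$, and such exceptions do occur. Neither regularity nor exceptions are needed under \eqref{old}, and in the plane this remains so if (a) and (b) hold on separated parts of $A$. In particular, our Theorem~\ref{thm:FM} contains \cite[Theorem~3.1]{BHHM}. For smooth indefinite inclusions in any dimension, we justify the method for all $s$ outside a set of Hausdorff dimension zero. The Monotonicity Method has no exceptional values, and it tolerates Lipschitz interfaces and nowhere dense zero sets of $\kappa$. Without any condition on $\kappa$, no method can succeed.

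The Factorization Method is due to Kirsch \cite{Kirsch98} and, in EIT, to Br\"uhl and Hanke \cite{Bruhl,BH}. Its validity for indefinite inclusions is listed as a major open problem in \cite[Section~1]{HU}. The known variants \cite{Harrach,Schmitt} need prior knowledge of regions that separate the two types of inclusions, and we use no such knowledge. In medium scattering, Lakshtanov and Lechleiter \cite{LL} allow sign changes inside the scatterer if the contrast has one sign on its boundary. The Monotonicity Method \cite{HU,TR} does handle deterministic indefinite inclusions; see also \cite{CDGH,GJZ}. We know of no earlier weakening of \eqref{old} to low contrasts. On the negative side, C\^arstea \cite{Carstea} used radial examples to show that the mean Dirichlet-to-Neumann map need not determine the mean coefficient. Our invisible inclusion is also radial, but it is compactly contained in the body and reproduces the data of the homogeneous background.

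Section~\ref{sec:setting} factorizes the mean measurement in the continuum model of EIT and analyzes the middle operator. The detection theorems are proved in Section~\ref{sec:detect}. Section~\ref{sec:examples} contains the examples showing their sharpness.

\section{The setting and factorization results}\label{sec:setting}

We first study a single conductivity, keeping track of the constants, and then take expectations.

\subsection{The deterministic Neumann-to-Dirichlet operator}

Let $D\subset\R^n$, $n\ge2$, be a smooth bounded domain. Throughout, $A\neq\emptyset$ is open, $\overline A\subset D$, and $D\setminus\overline A$ is connected. We call $A$ Lipschitz, $C^1$ or smooth if it is locally the region on one side of a graph of that class. Let $X=L^2_\diamond(\partial D)$ and $H^1_\diamond(D)$ consist of the functions with zero mean on $\partial D$, and let $L^\infty_+$ denote the bounded functions with positive essential infimum. For $\sigma\in L_+^\infty(D)$ and $g\in X$, we put $\Lambda(\sigma)g=u|_{\partial D}$, where $u\in H^1_\diamond(D)$ solves
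\[
\nabla\cdot\sigma\nabla u=0\quad\text{in }D,\qquad \sigma\partial_\nu u=g\quad\text{on }\partial D .
\]
The solution for $\sigma\equiv1$ is denoted by $u_0^g$. Functions are identified with multiplication operators, and $C,c>0$ are constants that may change from line to line.

Define the compact injective operator
\[
L:X\to L^2(A)^n,\qquad Lg=\nabla u_0^g|_A .
\]
Let $H$ be the closure of $\range(L)$ and $P$ the orthogonal projection onto $H$. Elements of $H$ have harmonic components. For $h\in L^2(A)^n$, let $w_h\in H^1_\diamond(D)$ solve
\[
\int_D\nabla w_h\cdot\nabla\varphi=\int_Ah\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1(D),
\]
and put $Gh=\nabla w_h|_A$. Then $w_h$ is harmonic in $D\setminus\overline A$, $\partial_\nu w_h=0$ on $\partial D$, and $L^*h=w_h|_{\partial D}$. Since $G$ is the compression of an orthogonal projection, it is self-adjoint and $\|2G-1\|\le1$.

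For $z\in D$ and $d\in\R^n\setminus\{0\}$, let $\Phi_{z,d}\in X$ be the trace of the dipole potential, which solves $\Delta u=d\cdot\nabla\delta_z$ with $\partial_\nu u=0$. Equivalently, $\ip{\Phi_{z,d}}{g}=d\cdot\nabla u_0^g(z)$. The following facts are standard.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item Let $Z\subset D$ be compact, and assume that every component of $D\setminus Z$ reaches $\partial D$. If $\psi$ is harmonic near $Z$, then $\nabla\psi$ is an $L^2(Z)$-limit of fields $\nabla u_0^g$.
\item If $A$ is Lipschitz, then $H=\{\nabla\psi:\psi\in H^1(A),\ \Delta\psi=0\}$.
\item If $z\in A$, then $\Phi_{z,d}=L^*(\rho d)$ for some $\rho\in C_c^\infty(A)$.
\item A nontrivial linear combination of functions $\Phi_{z,d}$ with distinct $z\in D\setminus\overline A$ is not the trace of a function that is harmonic in $D\setminus\overline A$ with zero Neumann data on $\partial D$. In particular, it is not in $\range(L^*)$.
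\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\in L^2(Z)^n$ be orthogonal to all $\nabla u_0^g$, and define $w_h$ with $Z$ in place of $A$. Its Cauchy data vanish, so $w_h=0$ outside $Z$. After cutting off $\psi$ away from $Z$, we get $\int_Zh\cdot\nabla\psi=-\int_Dw_h\Delta\psi=0$, which proves (a). In (b), $h\perp H$ likewise gives $w_h\in H_0^1(A)$, so $\int_Ah\cdot\nabla\psi=\int_A\nabla w_h\cdot\nabla\psi=0$. For (c), take a radial mollifier $\rho$ centered at $z$ and use the mean value property. Part (d) follows from unique continuation, since dipole potentials are singular at their poles.
\end{proof}

From now on, $\sigma=\sigma_A$ in $A$ and $\sigma=1$ elsewhere. We write
\[
\mu=\frac{\sigma_A-1}{\sigma_A+1},\qquad M=\max\{\|\sigma_A\|_\infty,\|\sigma_A^{-1}\|_\infty\}\geq 1.
\]
For $e\in L^2(A)^n$, let $w\in H^1_\diamond(D)$ be such that $j=\sigma\nabla w+(\sigma-1)e$ is orthogonal to $\nabla H^1(D)$, and set
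\[
T_\sigma e=(\sigma_A-1)(e+\nabla w|_A).
\]
Part (a) of the next lemma is the usual factorization (cf.~\cite{Kirsch05}). Part (b) is a rearrangement familiar from the theory of composites (cf.~\cite{EM}).

\begin{lemma}\label{lem:T}
The operator $T_\sigma$ is self-adjoint, and the following hold.
\begin{enumerate}[(a)]
\item $\Lambda(1)-\Lambda(\sigma)=L^*T_\sigma L$ and $1-\sigma_A^{-1}\le T_\sigma\le\sigma_A-1$. In particular, $\|T_\sigma\|\le M$.
\item $T_\sigma=2\mu-T_\sigma(2G-1)\mu$.
\item For $\eta\in C_c^\infty(D)$, the commutator $[T_\sigma,\eta]$ is compact. If $\nabla\eta=0$ near $\overline A$, its Hilbert--Schmidt norm is at most $CM$, with $C$ independent of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the obvious notation,
$\ip{T_\sigma e_1}{e_2}=\int_A(\sigma-1)e_1\cdot e_2-\int_D\sigma\nabla w_1\cdot\nabla w_2$.
Hence $T_\sigma$ is self-adjoint and
\begin{equation}\label{min}
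\ip{T_\sigma e}{e}=\min_{\varphi\in H^1_\diamond(D)}\Big(\int_A(\sigma_A-1)|e+\nabla\varphi|^2+\int_D|\nabla\varphi|^2\Big),
\end{equation}
with minimizer $w$. The bounds in (a) follow from
\begin{equation}\label{energy}
0\le\int_D\sigma|\nabla w|^2\le\int_A\frac{(\sigma-1)^2}{\sigma}|e|^2\le M\|e\|^2 .
\end{equation}
The equation for $w$ says that $w=-w_{T_\sigma e}$. If $e=Lg$, then $u_0^g+w$ is the potential for $\sigma$, which gives the factorization. It also follows that $T_\sigma=(\sigma_A-1)(1-GT_\sigma)$. Taking adjoints and rearranging, we get
\[
T_\sigma(\sigma_A+1)=2(\sigma_A-1)-T_\sigma(2G-1)(\sigma_A-1),
\]
which is (b).

Testing $j_1$ with $\nabla(\eta w_2)$ and $j_2$ with $\nabla(\eta w_1)$ yields
\[
\ip{[T_\sigma,\eta]e_1}{e_2}=\int_D\eta\,(j_1\cdot\nabla w_2-j_2\cdot\nabla w_1)=\int_D(w_1j_2-w_2j_1)\cdot\nabla\eta .
\]
The commutator is therefore compact, because $e\mapsto w\in L^2(D)$ is. If $\nabla\eta=0$ near $\overline A$, choose a smooth connected open set $O\Subset D\setminus\overline A$ containing the support of $\nabla\eta$, and a point $y_0\in O$. In $O$ we have $j=\nabla w$, and the last integral is unchanged if constants are added to $w_1,w_2$. By \eqref{energy} and interior estimates for harmonic functions, $e\mapsto\nabla w$ and $e\mapsto w-w(y_0)$ have norms at most $CM^{1/2}$ as maps into $L^\infty(O)$. The same bound then holds for their Hilbert--Schmidt norms as maps into $L^2(O)$.
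\end{proof}

The operator $2G-1$ is small on harmonic fields concentrated at a regular boundary point. This is a local form of the compactness of the Neumann--Poincar\'e operator \cite{FJR}. We say that $A$ has a \emph{tangent plane} at $x\in\partial A$, with unit normal $\nu$, if for each $\eps>0$ the inclusions
\[
\{y:(y-x)\cdot\nu<-\eps|y-x|\}\subset A\subset\{y:(y-x)\cdot\nu<\eps|y-x|\}
\]
hold in some neighborhood of $x$.

\begin{lemma}\label{lem:half}
\begin{enumerate}[(a)]
\item Let $A$ be $C^1$ near $x\in\partial A$, and let $\eps>0$. There is a neighborhood $U$ of $x$ such that
$\|(2G-1)\eta v_k\|\le\eps\|\eta v_k\|+o(1)$
whenever $\eta\in C_c^\infty(U)$ and $v_k\rightharpoonup0$ in $H$.
\item Let $A$ have a tangent plane at $x$. For small $r>0$ there are functions $\psi_r$, harmonic in $\R^n\setminus\{x+r\nu\}$, with $e_r:=\nabla\psi_r|_A\in H$ and the following properties as $r\to0$: $\|e_r\|\to1$, $(2G-1)e_r\to0$, and $\nabla\psi_r\to0$ uniformly outside each neighborhood of $x$.
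\end{enumerate}
\end{lemma}

\begin{proof}
Take $x=0$ and $\nu=(0,\dots,0,1)$. For every $\tilde\phi\in H^1(D)$, the definition of $G$ gives
\begin{equation}\label{test}
\|2Ge-\nabla\tilde\phi\|_{L^2(A)}\le\sup\Big\{\int_D(2\chi_Ae-\nabla\tilde\phi)\cdot\nabla\varphi:\ \varphi\in H^1_\diamond(D),\ \|\nabla\varphi\|_{L^2(D)}\le1\Big\}.
\end{equation}

(a) Write $A=\{y_n<\gamma(y')\}$ in $U=\{|y'|<\rho,\ |y_n-\gamma(y')|<\rho\}$, where $\nabla\gamma(0)=0$. In $A\cap U$ we have $v_k=\nabla\psi_k$ with $\psi_k$ harmonic and of mean zero, so $\psi_k\to0$ in $L^2$. Thus $\phi_k=\eta\psi_k$ satisfies $\nabla\phi_k=\eta v_k+o(1)$. Let $R(y)=(y',2\gamma(y')-y_n)$. Extend $\phi_k$ to $\tilde\phi_k\in H^1(D)$ by $\phi_k\circ R$ in $U\setminus A$ and by zero outside $U$. Put $\zeta=\varphi-\varphi\circ R$. After a change of variables, the integral in \eqref{test} with $e=\nabla\phi_k$ equals
\[
\int_{A\cap U}\nabla\phi_k\cdot\nabla\zeta+O\Big(\sup_{|y'|<\rho}|\nabla\gamma|\Big)\|\nabla\phi_k\| .
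\]
As $\eta\zeta\in H_0^1(A\cap U)$ and $\psi_k$ is harmonic, the first term equals $\int_{A\cap U}\psi_k(2\nabla\eta\cdot\nabla\zeta+\zeta\Delta\eta)$, which tends to zero uniformly in $\varphi$. It remains to choose $\rho$ small.

(b) Let $\Psi$ be a free-space dipole potential with pole $\nu$, normalized by $\int_{y_n<0}|\nabla\Psi|^2=1$. Set $\psi_r(y)=r^{1-n/2}\Psi(y/r)$ and $\tilde\psi_r(y)=\psi_r(y',-|y_n|)$. Then $|\nabla\psi_r(y)|\le Cr^{n/2}|y-r\nu|^{-n}$. For small $r$ we have $\dist(r\nu,A)\ge r/2$, so $e_r\in H$ by Lemma~\ref{lem:basic}(a). By rescaling and dominated convergence, the $L^2$-norms of $\nabla\psi_r$ and $\nabla\tilde\psi_r$ over the symmetric difference of $A$ and $\{y_n<0\}$ tend to zero. The field $2\chi_{\{y_n<0\}}\nabla\psi_r-\nabla\tilde\psi_r$ is divergence free in $\R^n$, because its normal component is continuous across $\{y_n=0\}$. It tends to zero uniformly near $\partial D$. Now apply \eqref{test} and the divergence theorem.
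\end{proof}

\subsection{The stochastic Neumann-to-Dirichlet operator}

Let $(\Omega,\Sigma,\mathbb P)$ be a probability space. As in \cite{BHHM}, we assume that $\sigma_A,\sigma_A^{-1}\in L^1(\Omega;L^\infty_+(A))$, so that $\E(M)<\infty$. Since $T_\sigma$ depends continuously on $\sigma_A$ and $\|T_\sigma\|\le M$, the Bochner integral $\E(T_\sigma)$ exists. We obtain
\begin{equation}\label{fact}
F:=\Lambda(1)-\E(\Lambda(\sigma))=L^*TL,\qquad T:=P\,\E(T_\sigma)|_H .
\end{equation}

We say that $\sigma_A$ \emph{has a trace} at $x\in\partial A$ if there is a random variable $\mu_x$ such that $\|\mu-\mu_x\|_{L^\infty(A\cap B_r(x))}\to0$ almost surely as $r\to0$. In that case $\kappa(x):=\E(\mu_x)$. Lemma~\ref{lem:T}(b) gives $\|T_\sigma e-2\mu_xe\|\le3M\|(\mu-\mu_x)e\|+M\|(2G-1)e\|$. Consequently,
\begin{equation}\label{local}
\|\E(T_\sigma)e-2\kappa(x)e\|\le\eps_x(r)\|e\|+C\|e\|_{L^2(A\setminus B_r(x))}+C\|(2G-1)e\|,
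\end{equation}
where $\eps_x(r)\to0$ as $r\to0$ by dominated convergence. If $A$ also has a tangent plane at $x$, the fields of Lemma~\ref{lem:half}(b) therefore satisfy
\begin{equation}\label{weyl}
Te_r-2\kappa(x)e_r\to0 .
\end{equation}

\begin{definition}\label{def:adm}
A point $x\in\partial A$ is \emph{positive} if at least one of the following holds:
\begin{enumerate}[(i)]
\item condition \eqref{old}(a) holds for some $\alpha>0$ almost everywhere in $A$ near $x$;
\item $A$ is $C^1$ near $x$, $\sigma_A$ has a trace at $x$, and $\kappa(x)>0$.
\end{enumerate}
\emph{Negative} points are defined in the same way with \eqref{old}(b) and $\kappa(x)<0$. The inclusion is \emph{admissible} if $A=A_+\cup A_-$, where $A_\pm$ are open sets with disjoint closures, all points of $\partial A_+$ are positive, and all points of $\partial A_-$ are negative. It is \emph{definite} if, in addition, one of $A_\pm$ is empty.
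\end{definition}

\begin{remark}\label{rem:adm}
Let $A$ be $C^1$ and let $\sigma_A$ have a trace at every point of $\partial A$. Then $\kappa$ is continuous, by dominated convergence. Each of the finitely many components of $A$ has a connected boundary, because $\R^n\setminus\overline A$ is connected. Hence the inclusion is admissible whenever $\kappa$ has no zeros.
\end{remark}

For an admissible inclusion we put $J=\chi_{A_+}-\chi_{A_-}$. By Lemma~\ref{lem:basic}(a), $J$ maps $H$ into itself, so it is a self-adjoint involution of $H$.

\begin{lemma}\label{lem:structure}
For an admissible inclusion, $T=JS+K$, where $S$ is self-adjoint, coercive and commutes with $J$, and $K$ is self-adjoint and Hilbert--Schmidt. In particular, $T$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
Every $x\in\partial A$ has a neighborhood $U\subset D$ that meets only one of $A_\pm$ and in which, for some $c>0$,
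\[
\ip{\E(T_\sigma)\eta v_k}{J\eta v_k}\ge c\|\eta v_k\|^2-o(1)
\qquad\text{if }\eta\in C_c^\infty(U)\text{ and }v_k\rightharpoonup0\text{ in }H .
\]
In case (i) this follows from Lemma~\ref{lem:T}(a), and in case (ii) from \eqref{local} and Lemma~\ref{lem:half}(a). Choose finitely many $\eta_i$, $i\geq 1$, supported in such neighborhoods, and $\eta_0\in C_c^\infty(A)$, with $\sum_{i\ge0}\eta_i^2=1$ on $\overline A$. Let $v_k\rightharpoonup0$ be unit vectors in $H$. Then $\eta_0v_k\to0$ by harmonicity. The commutators $[\E(T_\sigma),\eta_i]$ are compact by Lemma~\ref{lem:T}(c), so
\[
\ip{Tv_k}{Jv_k}=\sum_{i\ge1}\ip{\E(T_\sigma)\eta_iv_k}{J\eta_iv_k}+o(1)\ge c-o(1).
\]
Thus the essential spectrum of $S_0=\frac12(JT+TJ)$ lies in $[c,\infty)$. Since $S_0$ commutes with $J$, so does $S=\max\{S_0,c/2\}$, and $S-S_0$ has finite rank. Finally, $T-JS_0=\frac12J[J,T]$ is Hilbert--Schmidt by Lemma~\ref{lem:T}(c), applied to a function $\eta$ that equals $\pm1$ near $\overline{A_\pm}$.
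\end{proof}

For $s>0$, let $F(s)$, $T(s)$ and $\kappa_s$ correspond to the inclusion conductivity $s\sigma_A$.

\begin{lemma}\label{lem:scale}
The map $s\mapsto T(s)$ is norm continuous. On each compact interval in $(0,\infty)$ there is $c>0$ such that $T(s)-T(s')\ge c(s-s')$ for $s>s'$. If $T(s_0)$ is Fredholm, then $T(s)$ is invertible for all $s\ne s_0$ close to $s_0$.
\end{lemma}

\begin{proof}
Continuity follows from dominated convergence. Let $w$ be the minimizer in \eqref{min} for $s\sigma_A$, and put $\tilde e=e+\nabla w|_A$. Then $e=\tilde e+G(s\sigma_A-1)\tilde e$, so $\|e\|\le(2+sM)\|\tilde e\|$. Using $w$ as a competitor for $s'\sigma_A$, we get for $e\in H$
\[
\ip{(T(s)-T(s'))e}{e}\ge(s-s')\,\E\int_A\sigma_A|\tilde e|^2\ge(s-s')\,\E\big(M^{-1}(2+sM)^{-2}\big)\|e\|^2 .
\]
Suppose that $T(s)v=0$ with $s\neq s_0$, and choose the sign so that $W=\pm(T(s)-T(s_0))$ is coercive. Let $v_1$ be the component of $v$ orthogonal to $\ker T(s_0)$. Then $Wv=\mp T(s_0)v_1$, whence
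\[
\ip{Wv}{v}=\ip{Wv}{v_1}\le C\|Wv\|^2\le C\|W\|\ip{Wv}{v}.
\]
For $s$ close to $s_0$ this forces $v=0$, and $T(s)$ is Fredholm of index zero.
\end{proof}

\section{Detecting stochastic inclusions}\label{sec:detect}

We begin with the Factorization Method. It asserts that, for all $d\ne0$ and $z\in D\setminus\partial A$,
\begin{equation}\label{dipole}
z\in A\quad\text{if and only if}\quad\Phi_{z,d}\in\range\big(|F|^{1/2}\big).
\end{equation}
By Lemma~\ref{lem:basic}(c) and (d), this is a consequence of the \emph{range identity}
\begin{equation}\label{range}
\range\big(|F|^{1/2}\big)=\range(L^*).
\end{equation}
We will use Douglas' lemma \cite{Douglas}: for bounded operators, $\range(B_1^*)\subset\range(B_2^*)$ is equivalent to $\|B_1g\|\le C\|B_2g\|$, and also to $B_1^*=B_2^*Y$ with $Y$ bounded.

For an abstract factorization with an indefinite middle operator, invertibility of that operator does not imply \eqref{range}; cf.~\cite{GKMV}. The next lemma supplies an additional hypothesis that does. It is related to the criteria of Beals \cite{Beals} and \'Curgus \cite{Curgus} for indefinite spectral problems, and its proof uses quadratic estimates in the spirit of McIntosh \cite{McIntosh}.

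\begin{lemma}\label{lem:abstract}
Let $L:X\to H$ be a bounded injective operator with dense range between Hilbert spaces, and let $J$ be a self-adjoint involution of $H$. Assume that there are $C,a>0$ and, for each $\delta\in(0,1)$, an operator $V_\delta$ on $X$ such that
\begin{equation}\label{V}
\|LV_\delta g-JLg\|\le\delta\|Lg\|\quad\text{for all }g\in X,\qquad\|V_\delta\|\le C\delta^{-a}.
\end{equation}
If $T=JS+K$ is invertible, with $S$ and $K$ as in Lemma~\ref{lem:structure}, then $F=L^*TL$ satisfies \eqref{range}.
\end{lemma}

\begin{proof}
We complexify the spaces. The operator $F$ is injective, and by the spectral theorem
\begin{equation}\label{quad}
\Phi\in\range\big(|F|^{1/2}\big)\quad\text{if and only if}\quad\int_0^\infty\|(F+it)^{-1}\Phi\|^2\,dt<\infty .
\end{equation}
It suffices to prove $\range(L^*)\subset\range(|F|^{1/2})$. Indeed, then $\|Lg\|\le C\||F|^{1/2}g\|$, and the reverse inclusion follows from
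\[
\||F|^{1/2}g\|^2=\ip{TLg}{L\operatorname{sgn}(F)g}\le C\|Lg\|\,\||F|^{1/2}g\| .
\]

\emph{Step 1: $K=0$.} Replacing $L$ by $S^{1/2}L$ preserves $\range(L^*)$ and, after rescaling $\delta$, also \eqref{V}. So we may assume $T=J$. Put $Q_t=t^{1/2}(F+it)^{-1}L^*$. For $f\in H$, the element $g=(F+it)^{-1}L^*f$ satisfies
\[
\ip{JLg}{Lg'}+it\ip{g}{g'}=\ip{f}{Lg'}\qquad\text{for all }g'\in X .
\]
The imaginary part for $g'=g$ gives $t\|g\|^2\le\|f\|\|Lg\|$. The real part for $g'=V_{1/2}g$ gives $\frac12\|Lg\|^2\le Ct\|g\|^2+\frac32\|f\|\|Lg\|$. Hence $\|Lg\|\le C\|f\|$, and $\|Q_t\|\le C$ uniformly in $t$.

Now let $f$ belong to the spectral subspace of $LL^*$ for $(\lambda/2,\lambda]$. Clearly $\|Q_tf\|\le(\lambda/t)^{1/2}\|f\|$. We can also write $f=Lg$ with $\|g\|\le(2/\lambda)^{1/2}\|f\|$. By \eqref{V}, $f=JLV_\delta g+f'$ with $\|f'\|\le\delta\|f\|$. Therefore
\[
\|Q_tf\|\le t^{1/2}\|(F+it)^{-1}FV_\delta g\|+\|Q_tf'\|\le C\big((t/\lambda)^{1/2}\delta^{-a}+\delta\big)\|f\| .
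\]
For $t<\lambda$, choose $\delta=(t/\lambda)^\theta$ with $\theta=1/(2a+2)$. Altogether,
\[
\|Q_tf\|\le C\min\{t/\lambda,\lambda/t\}^\theta\|f\| .
\]
Decompose an arbitrary $f\in H$ into its orthogonal pieces $f_m$ corresponding to $\lambda=2^m$, $m\in\mathbb Z$. The Cauchy--Schwarz inequality gives
\[
\int_0^\infty\|Q_tf\|^2\frac{dt}t\le C\sum_m\|f_m\|^2\int_0^\infty\min\{2^{-m}t,2^m/t\}^\theta\frac{dt}t\le C\|f\|^2 .
\]
By \eqref{quad}, $L^*f\in\range(|F|^{1/2})$.

\emph{Step 2: general $K$.} Step 1 applies to $F_0=L^*JSL$, so $L^*=|F_0|^{1/2}Y$ with $Y$ bounded. The operators
\[
R_t=L(F_0+it)^{-1}L^*=Y^*|F_0|(F_0+it)^{-1}Y
\]
are uniformly bounded. As $t\to0$, both $R_t$ and $R_t^*$ converge strongly to $R_0=Y^*\operatorname{sgn}(F_0)Y$. Since $R_tJSL=L(F_0+it)^{-1}F_0\to L$ strongly, we have $R_0=(JS)^{-1}$. As $K$ is compact, $1+KR_t$ converges in norm to the invertible operator $T(JS)^{-1}$. For small $t$, the element $f_t=(1+KR_t)^{-1}f$ thus exists and $\|f_t\|\le C\|f\|$. Applying $F+it$ to both sides verifies that
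\[
(F+it)^{-1}L^*f=(F_0+it)^{-1}L^*f_t .
\]
Because $f_t=f-KR_tf_t$, it follows that
\[
\|(F+it)^{-1}L^*f\|\le\|(F_0+it)^{-1}L^*f\|+C\|f\|\,\|(F_0+it)^{-1}L^*K\|_{\rm HS}.
\]
Summing the final estimate of Step 1 over the images under $K$ of an orthonormal basis, we get $\int_0^\infty\|(F_0+it)^{-1}L^*K\|_{\rm HS}^2\,dt\le C\|K\|_{\rm HS}^2$. So the integral in \eqref{quad} with $\Phi=L^*f$ converges at $0$. Its convergence at infinity is trivial.
\end{proof}

\begin{theorem}[Factorization Method]\label{thm:FM}
Let the inclusion be admissible. Assume that it is definite or that $D$ is a simply connected planar domain.
\begin{enumerate}[(a)]
\item If $T$ is injective, then \eqref{range} and \eqref{dipole} hold.
\item If \eqref{old}{\rm(a)} holds almost everywhere in $A_+$ and \eqref{old}{\rm(b)} almost everywhere in $A_-$, then $T$ is injective.
\item In any case, \eqref{range} and \eqref{dipole} hold for $F(s)$ whenever $s\ne1$ is sufficiently close to $1$.
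\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemmas~\ref{lem:structure} and~\ref{lem:abstract}, only \eqref{V} has to be checked. In the definite case we take $V_\delta=\pm1$.

Let $D\subset\mathbb C$ be simply connected. The function $J$ extends holomorphically to a neighborhood of the compact set $\overline A$, whose complement is connected. By the Bernstein--Walsh theorem \cite[Section~6.3]{Ransford}, there are $q<1$ and polynomials $p_m$ of degree at most $m$ with $|p_m-J|\le Cq^m$ on $\overline A$. They are uniformly bounded on a disk in $A$, so Cauchy's estimates give $\sup_D|p_m|\le C\rho^m$ for some $\rho>1$.

For smooth $g$, the function $\phi=(\partial_1-i\partial_2)u_0^g$ is holomorphic in $D$. Let $\tilde u$ be the real part of a primitive of $p_m\phi$, and define $Vg=\partial_\nu\tilde u\in X$. Then $(\partial_1-i\partial_2)\tilde u=p_m\phi$, so that
\[
\|LVg-JLg\|\le Cq^m\|Lg\|,\qquad
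\|Vg\|\le C\rho^m\|\nabla u_0^g\|_{L^2(\partial D)}\le C\rho^m\|g\| .
\]
Extend $V$ by density. The least $m$ with $Cq^m\le\delta$ gives \eqref{V}.

(b) For $v\in H$ put $v_\pm=\chi_{A_\pm}v\in H$. The mixed terms cancel, and Lemma~\ref{lem:T}(a) gives
\[
\ip{Tv}{Jv}=\ip{Tv_+}{v_+}-\ip{Tv_-}{v_-}\ge\frac{\alpha}{1+\alpha}\|v_+\|^2+\alpha\|v_-\|^2 .
\]

(c) By continuity, $JT(s)+T(s)J$ has strictly positive essential spectrum for $s$ near $1$. The last part of the proof of Lemma~\ref{lem:structure} then applies to $T(s)$. Now use Lemmas~\ref{lem:scale} and~\ref{lem:abstract}.
\end{proof}

The contrast condition cannot be weakened.

\begin{theorem}[Optimality]\label{thm:nec}
If \eqref{range} holds, then $T$ is invertible, and $\kappa(x)\ne0$ at every $x\in\partial A$ where $A$ has a tangent plane and $\sigma_A$ has a trace.

In particular, let $A$ be $C^1$, let $\sigma_A$ have a trace at all points of $\partial A$, and assume that $A$ is connected or that $D$ is a simply connected planar domain. Then \eqref{range} holds if and only if $\kappa$ has no zeros and $T$ is injective.
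\end{theorem}

\begin{proof}
By \eqref{range}, the norms $\|Lg\|$ and $\||F|^{1/2}g\|$ are equivalent. Hence
\[
\|Lg\|^2\le C\ip{TLg}{L\operatorname{sgn}(F)g}\le C\|TLg\|\,\|Lg\| .
\]
The self-adjoint operator $T$ is thus bounded below on $H$, and \eqref{weyl} gives $\kappa(x)\neq0$. The second claim now follows from Remark~\ref{rem:adm} and Theorem~\ref{thm:FM}.
\end{proof}

Holomorphic multipliers are not available for $n\ge3$. We replace them by an eigenvalue count in the parameter $s$, as in Wegner's estimate for random Schr\"odinger operators \cite{Wegner}. The resulting losses are absorbed by smoothness. We say that the \emph{data are smooth} if $A$ is smooth and the following are bounded uniformly in $\omega\in\Omega$: $\sigma_A$ and $\sigma_A^{-1}$ on $A$, and each derivative of $\sigma_A$ on $A\cap U$. Here $U$ is a fixed tubular neighborhood of $\partial A$.

\begin{lemma}\label{lem:reg}
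Let the data be smooth and let $\kappa$ have no zeros. If $v\in H$ and $Tv=Pf$ with $f\in C_c^\infty(A)^n$, then $v\in C^\infty(\overline A)^n$.
\end{lemma}

\begin{proof}
Let $Y^k$ be the space of fields in $L^2(A)^n$ that are of class $H^k$ on $A\cap U'$ for all $U'\Subset U$. By harmonicity, $H\cap Y^k\subset H^k(A)^n$. We use three facts.

First, $G$, $T_\sigma$ and $P$ act continuously on $Y^k$, uniformly in $\omega$. This is local regularity for the transmission, Neumann and Dirichlet problems \cite[Chapter~4]{McLean}. Note that $P$ is the difference of the projections onto $\nabla H^1(A)$ and $\nabla H_0^1(A)$, by Lemma~\ref{lem:basic}(b).

Second, $2G-1$ maps $H\cap Y^k$ continuously into $Y^{k+1}$. Indeed, $w_{\nabla\psi}$ is the single layer potential of $\partial_\nu\psi|_{\partial A}$ up to a smooth function. By the jump relation, $2w_{\nabla\psi}-\psi$ has Neumann data $2\mathcal K^*\partial_\nu\psi$ on $\partial A$, up to a smooth term. Here $\mathcal K^*$ is the Neumann--Poincar\'e operator, which has order $-1$.

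Third, if $b\in L^\infty(A)$ has bounded derivatives of all orders on $A\cap U$, then $(1-P)b$ maps $H\cap Y^k$ continuously into $Y^{k+1}$. This is clear if $b=0$ on $A\cap U$, so we may take $b\in C^\infty(\overline A)$. Given $\nabla\psi\in H\cap Y^k$, solve $\Delta p=\Delta(b\psi)\in H^k(A)$ with $p\in H_0^1(A)\cap H^{k+2}(A)$. Then $(1-P)(b\nabla\psi)=(1-P)(\nabla p-\psi\nabla b)\in Y^{k+1}$.

Suppose that $v\in Y^k$. Splitting $\mu v=P\mu v+(1-P)\mu v$, we see that $T_\sigma(2G-1)\mu v$ is bounded in $Y^{k+1}$, uniformly in $\omega$. Lemma~\ref{lem:T}(b) and the third fact give $Tv-2\E(\mu)v\in Y^{k+1}$. Since $Tv\in Y^{k+1}$ and $\E(\mu)$ is smooth and nonzero near $\partial A$, we get $v\in Y^{k+1}$. The claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Let $A$ be smooth. There are $b,c,C>0$ with the following property. If $N\geq1$, $\|h\|\le1$ and $\|L^*h\|\le e^{-N/2}$, then for $0<\delta\leq 1$
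\begin{equation}\label{small}
|w_h(y)|\le C\delta^{-n/2}e^{-c\delta^bN}\qquad\text{if }y\in\overline D,\ \dist(y,A)\ge\delta .
\end{equation}
Moreover, $|\ip{h}{v}|\le C_{v,k}N^{-k}$ for all $v\in H\cap C^\infty(\overline A)^n$ and all $k$.
\end{lemma}

\begin{proof}
It suffices to consider small $\delta$. The function $w_h$ is bounded in $H^1(D)$ and, by regularity, in $H^1(\partial D)$. Its Dirichlet data are therefore $O(e^{-N/4})$ in $H^{1/2}(\partial D)$, and its Neumann data vanish. Interior H\"older stability for the Cauchy problem \cite{ARRV} gives $\|w_h\|_{L^2(B_0)}\le Ce^{-cN}$ on a fixed small ball $B_0\Subset D\setminus\overline A$.

Let $\dist(y,A)=\delta$. Approaching $y$ along the normal to $\partial A$, we find balls $B_0,\dots,B_m$ with $m\le C\log(1/\delta)$, $B_{i+1}\subset2B_i$ and $4B_i\subset D\setminus\overline A$, such that $B_m$ has center $y$ and radius $\delta/5$. Harmonic functions satisfy the three-ball inequality $\|w\|_{L^2(2B)}^2\le\|w\|_{L^2(B)}\|w\|_{L^2(4B)}$. Hence $\|w_h\|_{L^2(B_m)}\le C\exp(-c2^{-m}N)$, which gives \eqref{small} at $y$. The maximum principle and Hopf's lemma extend the bound to all points with $\dist(y,A)\ge\delta$.

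Write $v=\nabla\psi|_A$ with $\psi\in C_c^\infty(D)$. Then $\ip hv=-\int_{D\setminus A}w_h\Delta\psi$, and $\Delta\psi$ vanishes to infinite order on $\partial A$. Thus $|\ip hv|\le C_{v,l}(\delta^l+\delta^{-n/2}e^{-c\delta^bN})$ for all $l$. Take $\delta=N^{-1/(2b)}$.
\end{proof}

\begin{theorem}[Factorization Method for indefinite inclusions in any dimension]\label{thm:FMn}
Let $n\ge2$ and let the data be smooth. There is a set $\mathcal E\subset(0,\infty)$ of Hausdorff dimension zero with the following property. If $s\notin\mathcal E$ and $\kappa_s$ has no zeros, then $F(s)$ satisfies \eqref{dipole} for all $d\neq0$ and all $z\in D\setminus\partial A$.
\end{theorem}

\begin{proof}
It suffices to consider $s$ in a compact interval $I\subset(0,\infty)$.

\emph{Step 1: the exceptional set.} Let $P_N$ be the spectral projection of $LL^*$ for $[e^{-N},\infty)$. Cover $\overline A$ by finitely many balls $B$ with $2B\subset D$. If $\nabla u_0^g$ vanishes to order $m$ at all their centers, expansion in spherical harmonics gives $\|Lg\|\le C2^{-m}\|g\|$. This imposes at most $Cm^n$ linear conditions on $g$, so $\operatorname{rank}P_N\le CN^n$.

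Let $\mathcal E_{N,p}$ be the set of $s\in I$ for which the compression of $T(s)$ to $\range(P_N)$ has an eigenvalue in $[-N^{-p},N^{-p}]$. By Lemma~\ref{lem:scale} and the min-max principle, each eigenvalue increases at least at the rate $c$. So $\mathcal E_{N,p}$ is covered by $CN^n$ intervals of length $CN^{-p}$, and $\limsup_N\mathcal E_{N,p}$ has dimension at most $(n+1)/p$. Let $\mathcal E$ consist of $\bigcap_{p\in\mathbb N}\limsup_N\mathcal E_{N,p}$ and of those $s$ for which $T(s)$ is Fredholm but not invertible. The latter set is countable by Lemma~\ref{lem:scale}, so $\mathcal E$ has dimension zero.

Fix $s\notin\mathcal E$ such that $\kappa_s$ has no zeros, and drop $s$ from the notation. By Remark~\ref{rem:adm} and Lemma~\ref{lem:structure}, $T$ is invertible. Hence $F$ is injective. For some $p$ and all large $N$, we have $\|P_Nv\|\le N^p\|P_NTP_Nv\|$ on $H$.

\emph{Step 2: spectral bands.} Let $E_N$ be the spectral projection of $|F|$ for $(e^{-N-1},e^{-N}]$, $N\in\mathbb Z$. For $g\in\range(E_N)$,
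\[
\|(1-P_N)Lg\|\le e^{-N/2}\|g\|,\qquad
\|P_NTLg\|\le e^{N/2}\|Fg\|\le e^{-N/2}\|g\| .
\]
Thus $\|P_NTP_NLg\|\le Ce^{-N/2}\|g\|$. For large $N$, Step 1 gives $\|Lg\|\le CN^pe^{-N/2}\|g\|$. As $\|L^*TLg\|\le e^{-N}\|g\|$, we can write
\begin{equation}\label{band}
TLg=CN^pe^{-N/2}\|g\|\,h,\qquad\text{where }\|h\|\le1,\quad\|L^*h\|\le e^{-N/2}.
\end{equation}

\emph{Step 3: points inside.} Let $z\in A$. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:reg}, $\Phi_{z,d}=L^*Tv$ with $v\in H\cap C^\infty(\overline A)^n$. For large $N$ and $g\in\range(E_N)$, \eqref{band} and Lemma~\ref{lem:cauchy} with $k=p+1$ give
\[
|\ip{\Phi_{z,d}}{g}|=|\ip{v}{TLg}|\le CN^{-1}e^{-N/2}\|g\| .
\]
Hence $\sum_Ne^N\|E_N\Phi_{z,d}\|^2<\infty$, that is, $\Phi_{z,d}\in\range(|F|^{1/2})$.

\emph{Step 4: points outside.} Let $\Phi\in\range(|F|^{1/2})$. Then $\Phi=\sum_NFg_N$ with $g_N\in\range(E_N)$ and $\|g_N\|\le Ce^{N/2}$. Put $h_N=TLg_N$. For each $\delta\in(0,1]$ and large $N$, \eqref{band} and \eqref{small} show that $|w_{h_N}|\le C_\delta N^pe^{-c\delta^bN}$ at distance at least $\delta$ from $A$. So $\sum_Nw_{h_N}$ converges locally uniformly in $\overline D\setminus\overline A$, and by elliptic regularity so do its derivatives. The sum is harmonic with Cauchy data $(\Phi,0)$. By Lemma~\ref{lem:basic}(d), $\Phi\ne\Phi_{z,d}$ for $z\notin\overline A$.
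\end{proof}

We turn to the Monotonicity Method, in its linearized form. For measurable $B\subset D$, define $\Lambda'(1)\chi_B$ by $\ip{(\Lambda'(1)\chi_B)g}{g}=-\int_B|\nabla u_0^g|^2$. The test in part (a) below counts negative eigenvalues, as is done for the Helmholtz equation in \cite{HPS}. The test in part (b) is that of \cite{HU}, and we justify it with singular solutions in the manner of Isakov \cite{Isakov}. Neither part requires $T$ to be injective.

\begin{theorem}[Monotonicity Method]\label{thm:MM}
\begin{enumerate}[(a)]
\item Let all points of $\partial A$ be positive, let $\beta>0$ be arbitrary, and let $B\Subset D$ be an open ball. The operator $F+\beta\Lambda'(1)\chi_B$ has finitely many negative eigenvalues if $\overline B\subset A$, and infinitely many if $B\not\subset\overline A$. If all points of $\partial A$ are negative, the same holds with $-F$ in place of $F$.
\item Let $A$ be Lipschitz. Assume that $\partial A$ has a dense subset of points $x$ at which $A$ has a tangent plane, $\sigma_A$ has a trace, and $\kappa(x)\ne0$. Then, for every compact $Z\subset D$ with $D\setminus Z$ connected,
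\[
A\subset Z\quad\text{if and only if}\quad
\beta\Lambda'(1)\chi_Z\le F\le-\beta\Lambda'(1)\chi_Z\ \text{ for some }\beta>0 .
\]
In particular, $\overline A$ is the intersection of all $Z$ that pass this test.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We treat the positive case, the other being identical. If $\overline B\subset A$, the operator equals $L^*(S+K-\beta P\chi_B)L$, and $K-\beta P\chi_B$ is compact on $H$. Its quadratic form is therefore nonnegative on a subspace of finite codimension.

Conversely, if there are only finitely many negative eigenvalues, then
\[
\beta\int_B|\nabla u_0^g|^2\le\|T\|\|Lg\|^2+\|Wg\|^2
\]
for some $W$ of finite rank. For $z\in B$ we have $|\ip{\Phi_{z,d}}{g}|\le C_{z,d}\|\nabla u_0^g\|_{L^2(B)}$, so Douglas' lemma gives $\Phi_{z,d}\in\range(L^*)+\range(W^*)$. By Lemma~\ref{lem:basic}(d), the open set $B\setminus\overline A$ is finite, hence empty.

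(b) If $A\subset Z$, any $\beta\geq\|T\|$ works. Suppose that $A\not\subset Z$ and that the inequalities hold. Let $O$ be the union of those components of $D\setminus(Z\cup\overline A)$ that reach $\partial D$. Follow a path in $D\setminus Z$ from a point near $\partial D$ to a point of $A\setminus Z$, and let $x_0$ be its first point in $\overline A$. As $A$ is Lipschitz, $x_0$ has a neighborhood $U\subset D\setminus Z$ such that $U\setminus\overline A$ is connected. Thus $U\setminus\overline A\subset O$.

Choose $x\in U\cap\partial A$ from the dense subset, and take $\psi_r$ from Lemma~\ref{lem:half}(b). For small $r$, its pole lies in $O$. By Lemma~\ref{lem:basic}(a), applied to $D\setminus O$, the assumed inequalities imply
\[
|\ip{Te_r}{e_r}|\le\beta\int_Z|\nabla\psi_r|^2 .
\]
As $r\to0$, the right-hand side tends to zero. By \eqref{weyl}, the left-hand side tends to $2|\kappa(x)|>0$, a contradiction.
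\end{proof}

\section{Examples}\label{sec:examples}

The following explicit examples show why the remaining hypotheses are there.

\begin{example}[Exceptional contrasts and a false radius]
Let $D$ be the unit disk and $A=B_r(0)$. Let $\sigma_A$ equal $2$ or $1/2$, each with probability $1/2$. For $s\sigma_A$, condition \eqref{old} excludes the whole interval $4/5\le s\le5/4$, whereas $\kappa_s=0$ only for $s=1$. By Theorem~\ref{thm:FM}, the Factorization Method works for all $s\neq 1$ outside a set that can accumulate only at $1$.

Exceptions do occur. For a constant inclusion conductivity, the Neumann-to-Dirichlet eigenvalue at the angular frequency $\ell\geq1$ is
\[
\frac1\ell\,\frac{1-\mu r^{2\ell}}{1+\mu r^{2\ell}} .
\]
For $s=1$ we have $\mu=\pm1/3$, and the mean is $\ell^{-1}(1+r^{4\ell}/9)/(1-r^{4\ell}/9)>1/\ell$. For large $s$ the mean is below $1/\ell$. So it equals $1/\ell$ at some $s_\ell>1$, and both currents of frequency $\ell$ lie in $\ker F(s_\ell)$. The gradients of their background potentials span $\R^2$ at every $z\ne0$. Hence \eqref{dipole} fails for $F(s_\ell)$ at all $z\in A\setminus\{0\}$.

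The formula also shows that, for $s=1$, the mean map coincides with the map of the deterministic inclusion $B_{r^2}(0)$ with conductivity $4/5$.
\end{example}

\begin{example}[Corners]
Let $A\subset\R^2$ be a triangle with smallest angle $\vartheta$, and let $\sigma_A=k(\omega)$ be constant in space. By Lemma~\ref{lem:basic}(b), $G$ maps $H$ into itself. Therefore
\[
T=m(G|_H),\qquad m(\theta)=\E\Big(\frac{k-1}{1+\theta(k-1)}\Big).
\]
As in the proof of Lemma~\ref{lem:reg}, $(2G-1)|_H$ is similar to a compact perturbation of $2\mathcal K^*$ on the mean-free part of $H^{-1/2}(\partial A)$. By Perfekt and Putinar \cite{PP}, the essential spectrum of this operator is $[\vartheta/\pi-1,1-\vartheta/\pi]$.

Suppose that $\E(k^{-1})^{-1}<1<\E(k)$. Then $m(1)<0<m(0)$, so $m$ has a zero in $(0,1)$. For small $\vartheta$, this zero lies in the spectrum of $G|_H$, and \eqref{range} fails by Theorem~\ref{thm:nec}. Thus $C^1$ cannot be replaced by Lipschitz in Definition~\ref{def:adm}(ii), for any law of $k$ strictly inside the gap left by \eqref{old}. Theorem~\ref{thm:MM}(b) still recovers the triangle if $\kappa\ne0$.
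\end{example}

\begin{example}[An invisible inclusion]
Let $D$ be the unit ball in $\R^n$, $n\ge2$, and $A=B_r(0)$ with $0<r<1$. We construct radial conductivities $\sigma_\pm\in L^\infty_+(D)$ that equal $1$ outside $A$, are smooth in an inner collar of $\partial A$ with traces $3/5$ and $5/3$, and satisfy
\begin{equation}\label{invisible}
\tfrac12\Lambda(\sigma_+)+\tfrac12\Lambda(\sigma_-)=\Lambda(1).
\end{equation}
Choosing between them with a fair coin gives an inclusion with $\kappa\equiv0$ and $F=0$, although every realization jumps across all of $\partial A$. The construction combines Schur's algorithm for layered media with a Darboux transformation.

Start from $a_0=c_0=\pm1/4$ and $b_0=\gamma_0=1$, and define
\[
c_{j+1}=\frac{c_j}{1-a_j^2},\qquad a_{j+1}=-a_jc_{j+1},\qquad
b_{j+1}=\frac{1+a_j}{1-a_j}\,b_j,\qquad\gamma_{j+1}=(1-a_j)\gamma_j .
\]
Since $\prod_{j\geq0}(1-4^{-j-2})\ge11/12$, induction gives $|c_j|\le1/2$ and $|a_j|\le2^{-j-2}$. Hence $\sum_j|\log(b_{j+1}/b_j)|<\infty$, and $\gamma_j$ is bounded. Put $t_j=-j\log r$ and $b(t)=b_j$ on $[t_j,t_{j+1})$. For $k>0$ and $\xi=r^{2k}$, set
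\[
\psi(t)=\gamma_jr^{kj}\big((1+c_j\xi)e^{-k(t-t_j)}-a_j\xi e^{k(t-t_j)}\big),\qquad t_j\le t<t_{j+1}.
\]
The identities $c_{j+1}\mp a_{j+1}=c_j/(1\mp a_j)$ show that $\psi$ and $b\psi'$ are continuous. Thus
\[
(b\psi')'=k^2b\psi,\qquad|\psi|+|\psi'|=O(e^{-kt}),\qquad\psi(0)=1,\qquad\psi'(0)=-k(1+2a_0\xi).
\]

Let $q=(n-2)/2$, and let $h$ solve $(bh')'=q^2bh$ with $h(0)=1$ and $h'(0)=q$. We claim that $h\asymp e^{qt}$ and $h'=O(e^{qt})$. For $q=0$ we have $h\equiv1$. For $q>0$, both $h$ and $h'$ are positive. The quantity $e^{-qt}(qh+h')$ is constant on each layer, and at $t_{j+1}$ it changes by a factor between $1$ and $b_j/b_{j+1}$. It is therefore bounded above and below, and integrating $(e^{qt}h)'$ proves the claim. Define
\[
\sigma_\pm(y)=\frac{e^{2qt}}{b(t)h(t)^2},\qquad t=-\log|y| .
\]
These functions belong to $L^\infty_+(D)$, equal $1$ for $|y|>r$, and have the inner traces $1/b_1\in\{3/5,5/3\}$.

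Let $Y$ be a spherical harmonic of degree $\ell\ge1$. Put $k=\ell+q$ and $\lambda=k^2-q^2=\ell(\ell+n-2)$. For $u=U(t)Y$, the conductivity equation reads
\[
\Big(\frac{U'}{bh^2}\Big)'=\frac{\lambda U}{bh^2}.
\]
It is solved by $U=b(h'\psi-h\psi')$, because $U'=-\lambda bh\psi$. Since $|U|+|U'|=O(e^{-\ell t})$, the function $u$ is Lipschitz and is a weak solution in all of $D$. The corresponding eigenvalue of $\Lambda(\sigma_\pm)$ is
\[
-\frac{U(0)}{U'(0)}=\frac{q+k(1+2a_0\xi)}{\lambda}=\frac1\ell\pm\frac{k\,r^{2k}}{2\lambda}.
\]
Averaging over the sign proves \eqref{invisible}.
\end{example}

\section{Concluding remarks}

At a regular interface, the visibility of a stochastic inclusion is governed by the mean reflection coefficient $\kappa$. Its nonvanishing is necessary for the range identity and, up to exceptional contrasts, sufficient for the Factorization Method, including the indefinite cases of Theorems~\ref{thm:FM} and~\ref{thm:FMn}. The necessity statement concerns the range identity \eqref{range}. We do not claim that a single zero of $\kappa$ destroys the weaker property \eqref{dipole}. For indefinite inclusions in dimension $n\ge3$, we have not decided whether smoothness can be relaxed, nor whether \eqref{dipole} can fail at a contrast for which $T(s)$ is invertible.

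\begin{thebibliography}{99}
\small
\bibitem{ARRV} G.~Alessandrini, L.~Rondi, E.~Rosset, and S.~Vessella. The stability for the Cauchy problem for elliptic equations. \emph{Inverse Problems}, 25:123004, 2009.
\bibitem{BHHM} A.~Barth, B.~Harrach, N.~Hyv\"onen, and L.~Mustonen. Detecting stochastic inclusions in electrical impedance tomography. \emph{Inverse Problems}, 33:115012, 2017. arXiv:1706.03962.
\bibitem{Beals} R.~Beals. Indefinite Sturm--Liouville problems and half-range completeness. \emph{J. Differential Equations}, 56:391--407, 1985.
\bibitem{Borcea} L.~Borcea. Electrical impedance tomography. \emph{Inverse Problems}, 18:R99--R136, 2002.
\bibitem{Bruhl} M.~Br\"uhl. Explicit characterization of inclusions in electrical impedance tomography. \emph{SIAM J. Math. Anal.}, 32:1327--1341, 2001.
\bibitem{BH} M.~Br\"uhl and M.~Hanke. Numerical implementation of two noniterative methods for locating inclusions by impedance tomography. \emph{Inverse Problems}, 16:1029--1042, 2000.
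\bibitem{CDGH} V.~Candiani, J.~Dard\'e, H.~Garde, and N.~Hyv\"onen. Monotonicity-based reconstruction of extreme inclusions in electrical impedance tomography. arXiv:1909.12110, 2019.
\bibitem{Carstea} C.~I. C\^arstea. A note on several inverse problems with generally random coefficients. arXiv:2605.20004, 2026.
\bibitem{Curgus} B.~\'Curgus. On the regularity of the critical point infinity of definitizable operators. \emph{Integral Equations Operator Theory}, 8:462--488, 1985.
\bibitem{Douglas} R.~G. Douglas. On majorization, factorization, and range inclusion of operators on Hilbert space. \emph{Proc. Amer. Math. Soc.}, 17:413--415, 1966.
\bibitem{EM} D.~J. Eyre and G.~W. Milton. A fast numerical scheme for computing the response of composites using grid refinement. \emph{Eur. Phys. J. Appl. Phys.}, 6:41--47, 1999.
\bibitem{FJR} E.~B. Fabes, M.~Jodeit, and N.~M. Rivi\`ere. Potential techniques for boundary value problems on $C^1$-domains. \emph{Acta Math.}, 141:165--186, 1978.
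\bibitem{GJZ} H.~Garde, D.~Johansson, and T.~Zacharopoulos. Reconstruction of non-self-adjoint anisotropic and complex inclusions in the Calder\'on problem. arXiv:2605.05021, 2026.
\bibitem{GKMV} L.~Grubi\v si\'c, V.~Kostrykin, K.~A. Makarov, and K.~Veseli\'c. Representation theorems for indefinite quadratic forms revisited. \emph{Mathematika}, 59:169--189, 2013.
\bibitem{Harrach} B.~Harrach. Recent progress on the factorization method for electrical impedance tomography. \emph{Comput. Math. Methods Med.}, Article 425184, 2013.
\bibitem{HPS} B.~Harrach, V.~Pohjola, and M.~Salo. Monotonicity and local uniqueness for the Helmholtz equation. \emph{Anal. PDE}, 12:1741--1771, 2019.
\bibitem{HU} B.~Harrach and M.~Ullrich. Monotonicity-based shape reconstruction in electrical impedance tomography. \emph{SIAM J. Math. Anal.}, 45:3382--3403, 2013.
\bibitem{Isakov} V.~Isakov. On uniqueness of recovery of a discontinuous conductivity coefficient. \emph{Comm. Pure Appl. Math.}, 41:865--877, 1988.
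\bibitem{Kirsch98} A.~Kirsch. Characterization of the shape of a scattering obstacle using the spectral data of the far field operator. \emph{Inverse Problems}, 14:1489--1512, 1998.
\bibitem{Kirsch05} A.~Kirsch. The factorization method for a class of inverse elliptic problems. \emph{Math. Nachr.}, 278:258--277, 2005.
\bibitem{LL} E.~Lakshtanov and A.~Lechleiter. A factorization method and monotonicity bounds in inverse medium scattering for contrasts with fixed sign on the boundary. arXiv:1602.02883, 2016.
\bibitem{McIntosh} A.~McIntosh. Operators which have an $H_\infty$ functional calculus. \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.}, 14:210--231, 1986.
\bibitem{McLean} W.~McLean. \emph{Strongly Elliptic Systems and Boundary Integral Equations}. Cambridge University Press, 2000.
\bibitem{PP} K.-M. Perfekt and M.~Putinar. The essential spectrum of the Neumann--Poincar\'e operator on a domain with corners. \emph{Arch. Ration. Mech. Anal.}, 223:1019--1033, 2017.
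\bibitem{Ransford} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem{Schmitt} S.~Schmitt. The factorization method for EIT in the case of mixed inclusions. \emph{Inverse Problems}, 25:065012, 2009.
\bibitem{TR} A.~Tamburrino and G.~Rubinacci. A new non-iterative inversion method for electrical resistance tomography. \emph{Inverse Problems}, 18:1809--1829, 2002.
\bibitem{Wegner} F.~Wegner. Bounds on the density of states in disordered systems. \emph{Z. Phys. B}, 44:9--15, 1981.
\end{thebibliography}

\end{document}
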